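\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\widetilde{\mathbb Q}}
\newcommand{\MM}{\mathbb M}
\newcommand{\ldim}{\underline\dim_{\rm loc}}
\newcommand{\udim}{\overline\dim_{\rm loc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\lk}{\underline\kappa}
\newcommand{\uk}{\overline\kappa}

\begin{document}
\title[Cascades acting on measures]{Multiplicative cascades acting on measures: exact dimensions and the critical entropy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

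\begin{abstract}
Let a Mandelbrot cascade act on a probability measure $\nu$ on a symbolic space. We compute the local dimensions of the limit measure for every $\nu$, turning the bounds of Barral and Jin into identities. We then study ergodic measures whose entropy $h$ equals that of the weights. For every law of the weights we determine, up to a factor $1+o(1)$, how fast the excess block entropy $H_n(\nu)-nh$ must grow for the limit to be non-degenerate. The threshold is $\log n$ for percolation and $s\sqrt{2n\log\log n}$ when the size-biased logarithm of the weight has variance $s^2\in(0,\infty)$. In particular, the two questions of Barral and Jin on the critical case have negative answers at every positive, non-maximal entropy. For equilibrium states we obtain optimal exponents in the modulus of continuity of the potential.
\end{abstract}

\maketitle

\section{Introduction}

Mandelbrot's multiplicative cascades \cite{Man} are the basic example in Kahane's theory of multiplicative chaos \cite{Kah87b}. In that theory a non-negative martingale $(Q_n(t))_{n\ge0}$ of mean one, indexed by the points of a compact space, acts on each finite measure $\nu$: almost surely the measures $Q_n\,\nu$ have a weak limit $Q\cdot\nu$. One calls $\nu$ \emph{$Q$-regular} if $\E(Q\cdot\nu)=\nu$, and \emph{$Q$-singular} if $Q\cdot\nu=0$ almost surely. The first problems are to recognise these two situations and to find the dimensions of $Q\cdot\nu$.

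For a cascade on the $b$-adic tree with independent weights distributed as $X$, the answers involve the entropy $h_X=\E(X\log X)$. They are due to Kahane and Peyri\`ere \cite{KP,Kah87a} for the uniform measure, and to Fan \cite{Fan02} for Markov measures. For percolation, regularity is characterised by potential theory \cite{Fan90}. Barral and Jin \cite{BJ} treated general measures. They proved regularity when the lower local dimension of $\nu$ exceeds $h_X$ and singularity when it is smaller, and in the first case they bounded the dimensions of $Q\cdot\nu$.

An ergodic measure of entropy exactly $h_X$ will be called \emph{critical}. Such a measure is shown in \cite{BJ} to be singular under a Gibbs-type assumption, and two questions are raised there. Question {\bf Q1} asks whether every critical measure is singular. Question {\bf Q2} asks whether every ergodic measure of entropy $h>0$ has zero $h$-dimensional capacity. Later Jin \cite{Jin} proved, for weights other than percolation, that the conditional measures of a critical measure given the past are singular. His paper ends by announcing, without a construction, that some such weights admit a regular critical measure.

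In this paper we first determine the mass that $Q\cdot\nu$ gives to typical cylinders, up to polynomial factors and for arbitrary $\nu$. This yields exact formulas for its dimensions (Theorem~\ref{thm-dim} and Corollary~\ref{cor-dim}). Hausdorff dimensions drop by $h_X$, but packing dimensions can drop by more.

Our main result concerns critical measures. We show that regularity forces the excess block entropy of $\nu$ to pass a series test, and that every concave growth rate passing the test is enough for a regular critical measure to exist (Theorem~\ref{thm-main}). No Gibbs or moment assumption is made. Thus {\bf Q1} fails for \emph{every} law with $0<h_X<\log b$, {\bf Q2} fails for every $h\in(0,\log b)$, and the point at which they start to fail is located with its exact constant (Corollary~\ref{cor-thr}). As an application, we find the optimal exponents of continuity under which critical equilibrium states are singular (Theorem~\ref{thm-eq}).

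\section{Results}

\subsection{Setting and known criteria}\label{sec-setting}

Let $b\ge2$, $\Lambda=\{0,\dots,b-1\}$ and $\Sigma=\Lambda^{\mathbb N}$, with the shift $\sigma$ and the metric $d(x,y)=e^{-\min\{n\ge1:\,x_n\ne y_n\}}$. We write $x|_n=x_1\cdots x_n$, and $[u]$ for the cylinder of a word $u$.

Let $X\ge0$ satisfy $\E X=1$ and $\PP(X\neq1)>0$, so that $h_X>0$. We assume $h_X<\infty$, since otherwise every measure is singular by (F2) below. Attach independent copies $X_u$ of $X$ to the non-empty words, and put $Y_u=X_{u_1}X_{u_1u_2}\cdots X_u$, $Y_\emptyset=1$ and $Q_n(x)=Y_{x|_n}$. For a Borel probability measure $\nu$ on $\Sigma$ let
\[
M_u=Y_u\,\nu([u]),\qquad Z_n=\sum_{|u|=n}M_u,\qquad \mathcal F_n=\sigma(X_u:|u|\le n).
\]
The size-biased probability $\QQ$ on pairs $(\omega,x)$ is defined as follows \cite{KP,WW,Lyons}. The point $x$ has law $\nu$. Given $x$ the weights are independent, those indexed by prefixes of $x$ have law $t\,\PP(X\in{\rm d}t)$, and the others have the law of $X$. Set
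\[
R_n=\log Y_{x|_n}-nh_X,\qquad D_n(x)=-\log\nu([x|_n])-nh_X,
\]
\[
S_n=\sum_{k\ge n}M_{x|_k}=\sum_{k\ge n}e^{R_k-D_k(x)}.
\]
Under $\QQ$, $(R_n)$ is a centred random walk independent of $x$. Its law depends only on $X$, and its steps have variance
\[
s_X^2=\E\big(X(\log X-h_X)^2\big)\in[0,\infty].
\]
The case $s_X=0$ is percolation, where $X\in\{0,e^{h_X}\}$; this is the cascade $Q_\alpha$ of \cite{BJ} with $\alpha=h_X$.

We denote by $\ldim(\nu,x)$ and $\udim(\nu,x)$ the lower and upper limits of the sequence $-n^{-1}\log\nu([x|_n])$. The essential infimum and supremum of the first are $\underline\dim_H(\nu)$ and $\overline\dim_H(\nu)$. Those of the second are $\underline\dim_P(\nu)$ and $\overline\dim_P(\nu)$.

We use three facts from \cite[Theorem 2.1(ii), Theorem 2.3 and Proposition 2.7]{BJ}.
\begin{itemize}
\item[(F1)] If $\QQ(S_0<\infty)=1$, then $\nu$ is $Q$-regular.
\item[(F2)] If $\ldim(\nu,\cdot)>h_X$ $\nu$-a.e., then $\nu$ is $Q$-regular. If $\ldim(\nu,\cdot)<h_X$ $\nu$-a.e., then $\nu$ is $Q$-singular.
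\item[(F3)] An ergodic measure is either $Q$-regular or $Q$-singular.
\end{itemize}

\subsection{Action on general measures: exact dimensions}

For fixed $x$, Kolmogorov's zero-one law for the steps of $(R_k)$ shows that $\limsup_n-n^{-1}\log S_n$ is almost surely constant. Denote this constant by $\delta_\nu(x)$.

\begin{theorem}\label{thm-dim}
Let $\nu$ be any Borel probability measure on $\Sigma$ and let $\mu=Q\cdot\nu$. With probability $1$, for $\mu$-almost every $x$:
\begin{itemize}
\item[(a)] $n^{-5}S_n\le\mu([x|_n])\le n^2S_n$ for all large $n$;
\item[(b)] $\ldim(\mu,x)=\ldim(\nu,x)-h_X$ and $\udim(\mu,x)=\delta_\nu(x)$.
\end{itemize}
Moreover, at every point of the support of $\nu$ where $\ldim(\nu,x)>h_X$,
\begin{equation}\label{eq-delta}
\delta_\nu(x)=\limsup_{n\to\infty}\frac1n\min_{k\ge n}\big(-\log\nu([x|_k])-kh_X\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor-dim}
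If $X>0$ almost surely and $\nu$ is $Q$-regular, then with probability $1$
\begin{align*}
\underline\dim_H(Q\cdot\nu)&=\underline\dim_H(\nu)-h_X,&
\overline\dim_H(Q\cdot\nu)&=\overline\dim_H(\nu)-h_X,\\
\underline\dim_P(Q\cdot\nu)&={\rm ess\,inf}_\nu\,\delta_\nu,&
\overline\dim_P(Q\cdot\nu)&={\rm ess\,sup}_\nu\,\delta_\nu.
\end{align*}
\end{corollary}

\begin{remark}
Theorem~\ref{thm-dim} contains the bounds $\underline\dim_H(Q\cdot\nu)\ge\underline\dim_H(\nu)-h_X$ and $\overline\dim_P(Q\cdot\nu)\le\overline\dim_P(\nu)-h_X$ of \cite[Theorem 2.3(c)]{BJ}. The second can be strict. Let the letters be independent under $\nu$, uniform at the positions in $\bigcup_j(4^j,2\cdot4^j]$ and equal to $0$ elsewhere. Put $\ell=\log b$ and suppose $h_X<\ell/3$. For $4^j\le n\le4^{j+1}$ the minimum in \eqref{eq-delta} is $\min(D_n,D_{4^{j+1}})$, which gives
\[
\delta_\nu=\frac{2(\ell-3h_X)(\ell-h_X)}{3(\ell-2h_X)}<\frac{2\ell}3-h_X=\overline\dim_P(\nu)-h_X.
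\]
A similar minimum over later generations occurs in the work of Barral and Brunet \cite{BB} on inhomogeneous Mandelbrot measures.
\end{remark}

\subsection{Action on ergodic measures in the critical case}

For an invariant measure $\nu$ with entropy $h_\nu(\sigma)$, the \emph{excess block entropy} is
\[
\Delta_n(\nu)=H_n(\nu)-nh_\nu(\sigma),\qquad\text{where }H_n(\nu)=-\sum_{|u|=n}\nu([u])\log\nu([u]).
\]
Call a function $\phi:\mathbb R_+\to\mathbb R_+$ \emph{admissible} if it is concave, non-decreasing and $o(t)$ at infinity. Since $H_n-H_{n-1}$ decreases to $h_\nu(\sigma)$, the linear interpolation of $n\mapsto\Delta_n(\nu)$ is admissible. Consider the following condition on $\phi$, which involves only the law of $X$:
\begin{itemize}
\item[{\bf(E)}] For every $\theta>1$, almost surely $\sum_{n\ge1}e^{R_n-\theta\phi(n)}<\infty$.
\end{itemize}
Recall that $\nu$ is critical if it is ergodic and $h_\nu(\sigma)=h_X$.

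\begin{theorem}\label{thm-main}\
\begin{itemize}
\item[(a)] If $\nu$ is critical and $n\mapsto\Delta_n(\nu)$ does not satisfy {\bf(E)}, then $\nu$ is $Q$-singular.
\item[(b)] Suppose $h_X<\log b$ and let $\phi$ be admissible. There exists a $Q$-regular critical measure $\nu$ with $\Delta_n(\nu)\le(1+o(1))\phi(n)$ if and only if $\phi$ satisfies {\bf(E)}.
\end{itemize}
\end{theorem}

The restriction in (b) is necessary. If $h_X=\log b$, the only critical measure is the uniform one, and it is singular.

\begin{corollary}\label{cor-thr}
Suppose $h_X<\log b$. Then $Q$-regular critical measures exist, and the following hold.
\begin{itemize}
\item[(i)] If $s_X=0$, each of them satisfies $\liminf_n\Delta_n(\nu)/\log n\ge1$. One of them satisfies $\Delta_n(\nu)\sim\log n$ and
\begin{equation}\label{eq-energy}
\iint d(x,y)^{-h_\nu(\sigma)}\,\nu({\rm d}x)\nu({\rm d}y)<\infty.
\end{equation}
\item[(ii)] If $0<s_X<\infty$, each of them satisfies
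\[
\limsup_{n\to\infty}\frac{\Delta_n(\nu)}{\sqrt{2n\log\log n}}\ge s_X,
\]
and equality holds for one of them.
\item[(iii)] If $0<s_X\le\infty$, each of them satisfies $\Delta_n(\nu)/\sqrt n\to\infty$.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem-main}
(1) The first assertion disproves {\bf Q1} for every law with $h_X<\log b$, and \eqref{eq-energy} disproves {\bf Q2}. On the other hand, both questions have a positive answer for every ergodic measure with $\liminf_n\Delta_n(\nu)/\log n<1$.

\smallskip\noindent
(2) Part (a) of the theorem becomes false if $\theta=1$ is included in {\bf(E)}; see Remark~\ref{rem-theta}. We do not claim that {\bf(E)} is sufficient for an individual measure. Part (b) says that no weaker upper bound on the growth rate of $\Delta_n(\nu)$ forces singularity.

\smallskip\noindent
(3) Condition {\bf(G)} of \cite{BJ} says that, for almost every $x$, $\log\nu([x|_n])$ differs from a Birkhoff sum by a bounded sequence. For percolation, \cite[Theorem 2.8]{BJ} needs a further hypothesis $(\mathbf{\widetilde G})$, which can be dropped. Indeed, if a critical measure is regular, then $D_n-R_n\to\infty$ by \eqref{eq-finite} below, while $D_n-R_n=o(n)$. Under {\bf(G)} this contradicts the recurrence of sublinear Birkhoff sums \cite{Dek}.
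\end{remark}

\subsection{Application to equilibrium states}

For a continuous $\varphi:\Sigma\to\mathbb R$ let $\var_n\varphi=\sup\{|\varphi(x)-\varphi(y)|:x|_n=y|_n\}$. An equilibrium state of $\varphi$ is an invariant measure maximising $h_\nu(\sigma)+\int\varphi\,{\rm d}\nu$. The potential is \emph{normalised} if $\sum_{a\in\Lambda}e^{\varphi(ax)}=1$ for all $x$. When $\var_n\varphi=O(n^{-\gamma})$, the critical case is settled in \cite[Remark 2.10]{BJ} for $\gamma>2$ if $s_X=0$, and for $\gamma>1$ (through Walters' condition) if $s_X>0$.

\begin{theorem}\label{thm-eq}
Let $\nu$ be an ergodic equilibrium state of a potential $\varphi$ with $\var_n\varphi=O(n^{-\gamma})$. In each of the following cases, $\nu$ is $Q$-regular if $h_\nu(\sigma)>h_X$ and $Q$-singular otherwise:
\begin{itemize}
\item[(i)] $s_X=0$ and $\gamma>1$;
\item[(ii)] $s_X>0$ and $\gamma\ge1/2$;
\item[(iii)] $s_X>0$, $\varphi$ is normalised and $\gamma\ge1/4$.
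\end{itemize}
The three exponents are optimal for every law of the corresponding type with $h_X<\log b$ and $s_X<\infty$: for each $\gamma>0$ smaller than $1$, $1/2$, $1/4$ respectively, some potential of the corresponding class has a $Q$-regular critical equilibrium state.
\end{theorem}

For normalised potentials and $s_X=0$, the proof only places the optimal exponent in $[1/4,1/2]$.

\medskip

{\bf Organisation of the rest of the paper.} Section~\ref{sec-dim} deals with dimensions. Section~\ref{sec-nec} proves the entropy test, and Section~\ref{sec-con} constructs the measures showing that it is sharp. Equilibrium states are treated in Section~\ref{sec-eq}. The positive constants $c,C$ may change from line to line.

\section{Proofs of Theorem~\ref{thm-dim} and Corollary~\ref{cor-dim}}\label{sec-dim}

Let $Z=\mu(\Sigma)$ and $Z^*=\sup_{k\ge0}Z_k\ge1$, and define $\MM({\rm d}\omega,{\rm d}x)=\PP({\rm d}\omega)\mu({\rm d}x)$. This measure is carried by $\{Z>0,\ Z^*<\infty\}$. For $F\in\mathcal F_n$ and $|u|=n$, Fatou's lemma gives
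\[
\MM(F\times[u])\le\E(\mathbf 1_FM_u)=\QQ(F\times[u]).
\]
Hence $\MM\le\QQ$, with equality when $\nu$ is $Q$-regular.

\begin{lemma}\label{lem-mass}
There is a constant $C$, depending only on $b$ and the law of $X$, such that for all $\nu$ and all $A\ge1$,
\[
\int_{\{Z^*\le A\}}(S_0/Z)^{1/2}\,{\rm d}\MM\le C(1+\log A).
\]
\end{lemma}

\begin{proof}
From $e^y\ge1+y+(y^+)^2/2$ we get $\E e^{-t(X-1)}\ge1+ct^2$ for $t\ge0$, where $c=\frac12\E[((1-X)^+)^2]>0$. Since $\sum_{j\in\Lambda}\nu([uj])^2\ge\nu([u])^2/b$,
\[
\E(e^{-tZ_{k+1}}\,|\,\mathcal F_k)\ge e^{-tZ_k}\prod_{|u|=k}\prod_{j\in\Lambda}\big(1+ct^2Y_u^2\nu([uj])^2\big)\ge e^{-tZ_k}\Big(1+\frac{ct^2}b\sum_{|u|=k}M_u^2\Big).
\]
Take expectations and sum over $k$. As $\E(e^{-tZ_k}\sum_{|u|=k}M_u^2)=\E_{\QQ}(e^{-tZ_k}M_{x|_k})$, we obtain for $t>0$
\[
\int S_0e^{-tZ^*}{\rm d}\MM\le\sum_{k\ge0}\E_{\QQ}(e^{-tZ_k}M_{x|_k})\le\frac{b(1-e^{-t})}{ct^2}\le\frac b{ct}.
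\]
For $1\le z\le A$ we have $\int_{1/A}^2e^{-tz}{\rm d}t\ge(e^{-1}-e^{-2})/z$. Integrating over $t\in[1/A,2]$ therefore gives
\[
\int_{\{Z^*\le A\}}\frac{S_0}{Z^*}\,{\rm d}\MM\le C(1+\log A).
\]
By the maximal inequality $\PP(Z^*>t)\le1/t$, we also have
\[
\int_{\{Z^*\le A\}}\frac{Z^*}{Z}\,{\rm d}\MM\le\E\min(Z^*,A)\le1+\log A.
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dim}]
(a) The upper bound comes from the usual spine decomposition \cite{Lyons,BJ}. Under $\QQ$, condition on $x$ and on the weights along $x$. For $k\ge n$ the conditional expectation of $(Q_k\nu)([x|_n])$ is
\[
M_{x|_k}+\sum_{j=n}^{k-1}Y_{x|_j}\big(\nu([x|_j])-\nu([x|_{j+1}])\big)\le S_n.
\]
By Fatou's lemma, Markov's inequality and $\MM\le\QQ$, we get $\MM(\mu([x|_n])>n^2S_n)\le n^{-2}$. The Borel--Cantelli lemma gives the upper bound.

For the lower bound let $|u|=n$ and $\nu([u])>0$. Mark with a superscript $u$ the objects built from the measure $\nu(u\,\cdot)/\nu([u])$ and the weights $(X_{uv})_{v\ne\emptyset}$. These weights are independent of $M_u$, and $\mu(u\,\cdot)=M_u\mu^u$. For $x=ux'$ we have
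\[
\mu([u])=M_uZ^u,\qquad S_n(x)=M_uS_0^u(x'),\qquad M_uZ^{u,*}\le Z^*.
\]
By Lemma~\ref{lem-mass} with $A=b^{3n}$ and Markov's inequality,
\begin{multline*}
\MM\big(S_n>n^5\mu([x|_n]),\ Z^{x|_n,*}\le b^{3n}\big)\\
=\sum_{|u|=n}\nu([u])\,\MM^u\big(S_0^u>n^5Z^u,\ Z^{u,*}\le b^{3n}\big)\le Cn^{-3/2}.
\end{multline*}
Furthermore $\QQ(M_{x|_n}<b^{-2n})=\E\sum_{|u|=n}M_u\mathbf 1_{\{M_u<b^{-2n}\}}\le b^{-n}$. So $\MM$-a.e.\ we have $Z^{x|_n,*}\le b^{2n}Z^*\le b^{3n}$ for large $n$. Another use of the Borel--Cantelli lemma proves (a).

\smallskip
(b) By (a), $S_0<\infty$ and $\log\mu([x|_n])=\log S_n+O(\log n)$ hold $\MM$-a.e. Since $\MM\le\QQ$, this gives $\udim(\mu,x)=\delta_\nu(x)$. Put
\[
a=\liminf_{k\to\infty}D_k(x)/k=\ldim(\nu,x)-h_X.
\]
By the law of large numbers $R_k=o(k)$, so $S_0<\infty$ forces $a\ge0$. If $a=0$, the inequalities $e^{R_n-D_n}\le S_n\le S_0$ give $\ldim(\mu,x)=0$.

Now let $x$ be any point of the support with $a>0$. Put $\underline D_n=\min_{k\ge n}D_k$ and fix $\epsilon\in(0,1/2)$. Almost surely, for large $n$, we have $|R_k|\le\epsilon D_k$ for all $k\ge n$ and $\sum_{k\ge n}e^{-\epsilon D_k}\le1$. Therefore
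\[
e^{-(1+\epsilon)\underline D_n}\le S_n\le e^{-(1-2\epsilon)\underline D_n}.
\]
This proves \eqref{eq-delta}. As $\liminf_n\underline D_n/n=a$, it also completes the proof of (b).
\end{proof}

Since $\MM=\QQ$ for a regular measure, part (a) implies:
\begin{equation}\label{eq-finite}
\text{if $\nu$ is $Q$-regular, then }\QQ(S_0<\infty)=1.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor-dim}]
For a Borel set $E$ we have $\E\mu(E)=\nu(E)$. The weights being positive, the event $\{\mu(E)>0\}$ is unaffected by changing finitely many of them. It thus has probability $1$ if $\nu(E)>0$, and $0$ otherwise. Apply this to the sets where $\ldim(\nu,\cdot)$ or $\delta_\nu$ lies above, or below, a given rational number, and use Theorem~\ref{thm-dim}(b).
\end{proof}

\section{Proof of Theorem~\ref{thm-main}(a)}\label{sec-nec}

For a critical measure, $\int D_n\,{\rm d}\nu=\Delta_n(\nu)$. We want to deduce that $D_n$ is at most about $\theta\Delta_n(\nu)$ with probability bounded below. Markov's inequality does not apply, because $D_n$ can take large negative values. We get around this with the filling scheme, which is also used in \cite{BJ,Jin}; here it is applied to the $n$-th power of the shift, uniformly in $n$. The following form is classical (see \cite{Loynes,Der}).

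\begin{lemma}\label{lem-fill}
Let $T$ preserve a probability measure, let $f$ be integrable, and suppose that $G=\sup_{k\ge0}\big(-\sum_{l=0}^{k-1}f\circ T^l\big)$ is finite almost surely. Then $\E(f-G\circ T)^+=\E f$.
\end{lemma}

\begin{proof}
We have $G=(G\circ T-f)^+$, so $(f-G\circ T)^+=f+G-G\circ T$. The left side lies between $0$ and $f^+$, hence $G-G\circ T$ is integrable. Its integral is zero, by dominated convergence applied to $\min(G,N)-\min(G,N)\circ T$ as $N\to\infty$.
\end{proof}

The next lemma is the reason why no moment assumption is needed. Write $\xi_i=R_i-R_{i-1}$ and $\xi=\xi_1$. Since $\E e^{-\xi}=e^{h_X}\PP(X>0)$, the negative part $\xi^-$ is square integrable.

\begin{lemma}\label{lem-neg}
There is a constant $C_X$ such that $\|(t-R_n)^+\|_2\le C_X\,\E(t-R_n)^+$ for all $t\ge0$ and $n\ge1$.
\end{lemma}

\begin{proof}
We have $\|(t-R_n)^+\|_2\le t+\|R_n^-\|_2$ and $\E(t-R_n)^+\ge\max(t,\E R_n^-)$. So we may assume $t=0$, and also $\E|\xi|>0$. Let $B_n=(\xi_1^2+\dots+\xi_n^2)^{1/2}$ and $a=\max(\E B_n,\E R_n^-)$. The Marcinkiewicz--Zygmund inequality $\E B_n\le C\,\E|R_n|$ and the identity $\E|R_n|=2\E R_n^-$ give $a\le C\,\E R_n^-$. Also $a\ge\sqrt n\,\E|\xi|$ by Cauchy--Schwarz.

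Using $B_n\le|\xi_n|+B_{n-1}$ and Jensen's inequality,
\[
a\ge n\E\frac{\xi_n^2}{B_n}\ge n\E\frac{\xi^2}{|\xi|+a}\ge\frac n{2a}\E\big(|\xi|\min(|\xi|,a)\big).
\]
By exchangeability and $\E(\xi_nR_{n-1}^-)=0$,
\[
\E[(R_n^-)^2]=-n\E(\xi_nR_n^-)=n\E\big(\xi_n(R_{n-1}^--R_n^-)\big).
\]
The last integrand is at most $(\xi_n^-)^2+\xi_n^+\min(\xi_n^+,R_{n-1}^-)$. Since $\E R_{n-1}^-\le\E R_n^-\le a$, Jensen's inequality yields
\[
\E[(R_n^-)^2]\le n\E[(\xi^-)^2]+n\E\big(|\xi|\min(|\xi|,a)\big)\le\Big(\frac{\E[(\xi^-)^2]}{(\E|\xi|)^2}+2\Big)a^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Let $\nu$ be critical and not singular, and write $\Delta_n=\Delta_n(\nu)$. By (F3) and \eqref{eq-finite}, $S_0<\infty$ almost surely. We work on the product space carrying $x$ and $(\xi_i)_{i\ge1}$.

\emph{Step 1.} Fix $n\ge1$, let $T$ shift both coordinates by $n$, and let $f=D_n-R_n$. Then $\E f=\Delta_n$ and
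\[
-\sum_{l=0}^{k-1}f\circ T^l=R_{kn}-D_{kn}+\log N_k,\qquad
N_k=\frac{\prod_{l=0}^{k-1}\nu([(\sigma^{ln}x)|_n])}{\nu([x|_{kn}])}.
\]
The sequence $(N_k)$ is a supermartingale with $N_0=1$, because
\[
\E(N_{k+1}\,|\,x|_{kn}=u)=N_k\sum_{|v|=n,\ \nu([uv])>0}\nu([v])\le N_k.
\]
So $\sup_kN_k$ exceeds $t$ with probability at most $1/t$. The function $G=G_n$ of Lemma~\ref{lem-fill} satisfies $0\le G_n\le\log S_0+\log\sup_kN_k$. Hence the family $(G_n)_{n\ge1}$ is tight, and
\begin{equation}\label{eq-key}
\E(D_n-R_n-G_n\circ T)^+=\Delta_n.
\end{equation}

\emph{Step 2.} Fix $\theta>1$. Choose $\epsilon>0$ with $\theta(1-C_X\sqrt{2\epsilon})\ge1$, and then $K$ such that $\QQ(G_n>K-1)\le\epsilon$ for all $n$. We claim that
\begin{equation}\label{eq-quantile}
\nu(D_n\le\theta\Delta_n+K)\ge\epsilon\qquad\text{for all }n\ge1.
\end{equation}
Suppose this fails for some $n$, and let $V=(\theta\Delta_n+1-R_n)^+$. Outside an event of probability at most $2\epsilon$, the integrand in \eqref{eq-key} is at least $V$. By Cauchy--Schwarz and Lemma~\ref{lem-neg},
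\[
\Delta_n\ge\E V-\sqrt{2\epsilon}\,\|V\|_2\ge\theta^{-1}\E V\ge\Delta_n+\theta^{-1},
\]
a contradiction.

\emph{Step 3.} For almost every trajectory of the walk, $S_0$ is finite $\nu$-a.e. It is then bounded on a set $E\subset\Sigma$ with $\nu(E)\ge1-\epsilon/2$. By \eqref{eq-quantile},
\[
\infty>\int_ES_0\,{\rm d}\nu\ge\frac\epsilon2e^{-K}\sum_{n\ge1}e^{R_n-\theta\Delta_n}.
\]
Thus $n\mapsto\Delta_n$ satisfies {\bf(E)}.
\end{proof}

We record a consequence of {\bf(E)} for later use.

\begin{lemma}\label{lem-sqrt}
If $s_X>0$ and an admissible $\phi$ satisfies {\bf(E)}, then $\phi(n)/\sqrt n\to\infty$.
\end{lemma}

\begin{proof}
The variable $\Gamma=\sup_n(R_n-2\phi(n))^+$ is finite almost surely. Suppose that $\phi(n)\le A\sqrt n$ for infinitely many $n$. If $s_X<\infty$, the central limit theorem shows that $R_n>3A\sqrt n$ with probability bounded below, which contradicts $\Gamma<\infty$.

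Let $s_X=\infty$, and choose $K$ with $\QQ(\Gamma>K)\le1/8$. Apply Lemma~\ref{lem-fill} to $f=2\phi(n)-R_n$ and the shift by $n$. Here $G\le\Gamma$, since $\phi(kn)\le k\phi(n)$ for $k\ge1$. By Markov's inequality, $f-G\circ T\le8\phi(n)$ with probability at least $3/4$. Hence $|R_n|\le6\phi(n)+K$ with probability at least $1/2$.

However, the characteristic function $\chi$ of $\xi$ satisfies $(1-|\chi(t)|^2)/t^2\to\infty$ as $t\to0$. For every $B>0$, Esseen's concentration inequality then gives
\[
\QQ(|R_n|\le B\sqrt n)\le CB\int_{-1/B}^{1/B}|\chi(t/\sqrt n)|^n\,{\rm d}t\longrightarrow0,
\]
a contradiction.
\end{proof}

\section{Proofs of Theorem~\ref{thm-main}(b) and Corollary~\ref{cor-thr}}\label{sec-con}

For an invariant measure $\eta$ over any finite alphabet, define
\[
\lk_n(\eta)=-\log\max_{|u|=n}\eta([u])-nh_\eta(\sigma),\qquad
\uk_n(\eta)=\log\#\{|u|=n:\eta([u])>0\}-nh_\eta(\sigma).
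\]
Then $\lk_n\le\Delta_n\le\uk_n$. We construct, on small alphabets, measures for which these three quantities are asymptotically equal, and we transport them to $\Sigma$ by a code that adjusts the entropy. Ergodic processes with fast growing excess entropy, and the use of variable-length codes to change their alphabet, are known in information theory; see D\k{e}bowski \cite{Deb}. What we need in addition are pointwise bounds with exact leading constants.

\subsection{Changing the alphabet and the entropy}

\begin{proposition}\label{prop-code}
Let $h\in(0,\log b)$, $h_0\ge0$, and let $A$ be a finite alphabet. There are constants $\rho,C>0$ and functions $k_n:\Sigma\to\mathbb Z_+$ with the following property. To each ergodic $\eta$ on $A^{\mathbb N}$ of entropy $h_0$ corresponds an ergodic $\nu$ on $\Sigma$ of entropy $h$ such that:
\begin{itemize}
\item[(i)] the law of $(k_n)_{n\ge0}$ under $\nu$ does not depend on $\eta$, $k_n/n\to\rho$ almost surely, and $\int\#\{n:k_n=k\}\,{\rm d}\nu\le C$ for all $k$;
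\item[(ii)] $-\log\nu([x|_n])-nh\ge\lk_{k_n(x)}(\eta)-C$ for $\nu$-a.e.\ $x$ and all $n$;
\item[(iii)] $\Delta_n(\nu)\le\Delta_{\lceil\rho n\rceil}(\eta)+C$;
\item[(iv)] $\uk_n(\nu)\le\max_{k\le n}\uk_k(\eta)+C$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The code.} Choose $m\ge3$ such that $b^{m-2}>\max(\beta,\#A)$, where $\beta=e^{hm}$. A \emph{block} is a word of length $m$ beginning and ending with the letter $1$. Fix an injection $\iota$ from $A$ into the set of blocks. Choose $r_0\ge1$ with $1\le\beta^{r_0+2}e^{-h_0}\le b^{(m-2)r_0}$. The greedy expansion in base $\beta$ gives non-negative integers $N_{r_0}\le b^{(m-2)r_0}$ and $N_r\le\beta$ for $r>r_0$, with
\[
\sum_{r\ge r_0}N_r\beta^{-r-2}=e^{-h_0}.
\]
Let $\mathcal W$ consist of $N_{r_0}$ concatenations of $r_0$ blocks and, for each $r>r_0$, of $N_r$ words formed by one block followed by $1^{m(r-1)}$. For $a\in A$ and $w\in\mathcal W$, the \emph{codeword} of $(a,w)$ is $0^m\iota(a)w$. Its length is $l(w)=|w|+2m$. The formula
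\[
p(w)=e^{h_0-hl(w)}
\]
defines a probability on $\mathcal W$, and $p(l\ge t)\le Ce^{-ht}$. Let $1/\rho$ be the mean of $l$.

Take the natural extension of $\eta$ and form the tower of height $l(w_0)$ over the shift on pairs $(y,w)$ with law $\eta\otimes p^{\otimes\mathbb Z}$. The base is the product of an ergodic system and a Bernoulli shift, so the tower is ergodic. Concatenating the codewords gives an ergodic stationary sequence $(x_i)_{i\in\mathbb Z}$, and $\nu$ is the law of $(x_i)_{i\ge1}$.

Explicitly, the codeword of $(y_k,w_k)$ occupies the positions $t_{k-1}+1,\dots,t_k$, where $t_{-1}<0\le t_0$. The variables $y$, $(w_0,t_0)$, $w_1,w_2,\dots$ are independent, $y$ has law $\eta$, each $w_k$ with $k\ge1$ has law $p$, and $\PP(w_0=w,t_0=t)=\rho\,p(w)$ for $0\le t<l(w)$. In particular $\PP(t_0\ge t)\le Ce^{-ht}$.

\emph{Masses of cylinders.} The word $0^m$ occurs exactly at the beginnings of codewords. Let $k_n(x)$ be the number of its occurrences in $x|_n$ minus one, or $0$ if there is none. In the first case $k_n=\max\{k:t_k+m\le n\}$, and (i) follows.

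If $t_0+m\le n$ and $k=k_n$, the word $x|_n$ determines $t_0$ and $(y_i,w_i)_{1\le i\le k}$, and it implies $l(w_{k+1})>n-m-t_k$. Therefore
\[
\nu([x|_n])\le Ce^{-ht_0}\,\eta([y|_k])\,e^{kh_0-h(t_k-t_0)}\,e^{-h(n-t_k)}\le Ce^{-nh-\lk_k(\eta)}.
\]
If $t_0+m>n$, then $\nu([x|_n])\le\PP(t_0>n-m)\le Ce^{-nh}$. This proves (ii). The first inequality in the display and the Shannon--McMillan--Breiman theorem for $\eta$ also give $h_\nu(\sigma)\ge h$.

\emph{Entropy.} Let $K=\min\{k\ge0:t_k\ge n\}$. By stationarity $t_K-n$ has the law of $t_0$. So $\E(t_K-t_0)=n$, and $\E K=\rho n$ by Wald's identity. The word $x|_n$ is a function of three data: $(w_0,t_0,y_0)$, then $(w_1,\dots,w_K)$, then $y|_K$. The first has finite entropy, independent of $n$. As $K$ is a stopping time, the conditional entropy of the second is
\[
-\E\sum_{i=1}^K\log p(w_i)=nh-h_0\E K.
\]
That of the third is at most $\E H_K(\eta)$. By concavity and monotonicity of $k\mapsto\Delta_k(\eta)$,
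\[
H_n(\nu)\le C+nh+\E\Delta_K(\eta)\le C+nh+\Delta_{\lceil\rho n\rceil}(\eta).
\]
Hence $h_\nu(\sigma)=h$, and (iii) holds.

\emph{Counting words.} The number of concatenations of complete codewords that can occur and have total length $t$ is at most
\[
\sum_{k\le t}e^{kh_0+\uk_k(\eta)}\,e^{ht-kh_0}\,\PP(t_k-t_0=t)\le\exp\big(ht+\max_{k\le t}\uk_k(\eta)\big).
\]
By the form of $\mathcal W$, single codewords have a bounded number of factors of each length. A word of positive measure is either such a factor, or a suffix of a codeword followed by complete codewords and a prefix of a codeword. Summing the geometric series over the lengths of the suffix and the prefix gives (iv).
\end{proof}

\subsection{Two processes over the odometer}

Let $z$ be a Haar-distributed $2$-adic integer, and let $v$ be the $2$-adic valuation. The map $z\mapsto z+1$ is ergodic. We discard the null set $\{z\in\mathbb Z\}$.

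\begin{lemma}\label{lem-log}
There is an ergodic measure $\eta$ of zero entropy over the alphabet $\{0,1\}^3$ for which both $\lk_n(\eta)$ and $\uk_n(\eta)$ equal $\log n+\sqrt{\log2\,\log n}+O(1)$.
\end{lemma}

\begin{proof}
Let $e_j=j+\lfloor\sqrt j\rfloor$, so that $e_0=0$ and $e_{j+1}\le e_j+2$. If $v(z+i)=j$, let $y_i$ consist of the parity of $j$ and the two binary digits of $z+i$ attached to $2^{e_j}$ and $2^{e_j+1}$. Let $\eta$ be the law of $(y_i)_{i\ge1}$.

If $n\le2^j$, at most one $i\in[1,n]$ has $v(z+i)\ge j$. The other letters of $y|_n$ are determined by $z\bmod2^{e_j+2}$. So $y|_n$ takes at most $2^{e_j+5}$ values.

Conversely, let $n\ge2^{j+2}$. We claim that $y|_n$ determines $z\bmod2^{e_j}$. Suppose that $z\bmod2^l$ is known for some $l<j$. Then we know the indices $i\le n$ with $v(z+i)\ge l$, and one of them has valuation $l+1$. Any of these indices whose recorded parity differs from that of $l$ satisfies $z\equiv-i\bmod2^{l+1}$. By induction we recover $z\bmod2^j$.

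For each $l<j$ we can now locate an index $i\le n$ with $v(z+i)=l$. If $z\bmod2^{e_l}$ is known, the letter $y_i$ gives $z+i$, hence $z$, modulo $2^{e_l+2}$. A second induction proves the claim. Thus every word of length $n$ has mass at most $2^{-e_j}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-psi}
Let $\psi$ be admissible with $\psi(t)\le t\log2$. There is an ergodic measure $\eta$ of entropy $\log2$ over the alphabet $\{0,1\}^2$ such that
\[
\psi(n)-O(\log^2n)\le\lk_n(\eta)\le\uk_n(\eta)\le(1+o(1))\psi(n)+O(\log^2n).
\]
\end{lemma}

\begin{proof}
For $s>0$ let $L(s)=\#\{i\ge1:\psi(i)-\psi(i-1)>s\log2\}$. This function is finite and non-increasing, it vanishes for $s\ge1$, and
\[
\psi(n)=\log2\int_0^1\min(n,L(s))\,{\rm d}s.
\]
For $k\ge1$ put $q_k=2^{\lfloor\log_2k\rfloor}$, and split $[2^{-k},2^{1-k})$ into $q_k$ equal intervals, said to be of level $k$. Such an interval $I$ has left endpoint $s_I$ and length $1/p_I$, where $p_I=2^kq_k$. Define
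\[
\Psi_n=\sum_I\frac{\min(n,L(s_I))}{p_I}.
\]
Given $\epsilon>0$, all but finitely many $I$ are contained in $[s_I,(1+\epsilon)s_I]$. Comparing the sum with the integral, we get
\begin{equation}\label{eq-Psi}
\psi(n)\le\Psi_n\log2\le(1+\epsilon)\psi(n)+O_\epsilon(1).
\end{equation}

The set $\{v=k-1\}$ is the union of $q_k$ residue classes modulo $2^kq_k$. Label them $C_I$ by the intervals of level $k$, and define the lag $\ell=p_I\lceil L(s_I)/p_I\rceil$ on $C_I$. Let $(\zeta_i)_{i\in\mathbb Z}$ be independent fair bits, independent of $z$, and let $\eta$ be the law of
\[
y_i=(\zeta_i,\ \zeta_{i-\ell(z+i)}),\qquad i\ge1.
\]
It is ergodic, being a factor of the product of the odometer and a Bernoulli shift.

The map $i\mapsto i-\ell(z+i)$ translates each progression $\{i:z+i\in C_I\}$ into itself, so it is injective. Given $z$, the word $y|_n$ is therefore uniformly distributed on $2^{n+N_n(z)}$ words, where
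\[
N_n(z)=\#\{1\le i\le n:\ell(z+i)\ge i\}.
\]
The contribution of $C_I$ to $N_n(z)$ differs from $\min(n,L(s_I))/p_I$ by at most $2$. Let $K=\lceil\log_2n\rceil$. There are at most $K^2$ intervals of level at most $K$. The remaining classes lie in $\{v\ge K\}$, so together they contribute at most $1$ to each of $N_n(z)$ and $\Psi_n$. Hence $|N_n(z)-\Psi_n|\le2K^2+1$ for all $z$. Averaging over $z$, every word of length $n$ has mass at most $2^{-n-\Psi_n+2K^2+1}$.

Finally, $z\bmod2^Kq_K$ determines the lags at all positions of $[1,n]$ but at most one. So $y|_n$ takes at most $2^Kq_K\cdot2\cdot2^{n+\Psi_n+2K^2+1}$ values. With \eqref{eq-Psi}, these two bounds give the entropy and the stated estimates.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
The necessity of {\bf(E)} follows from part (a). Conversely, let $\phi$ satisfy {\bf(E)}. We apply Proposition~\ref{prop-code} with $h=h_X$.

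Suppose first that $s_X=0$, so $R_n=0$. For each $\theta>1$ the sequence $e^{-\theta\phi(n)}$ is summable and non-increasing, hence $o(1/n)$. Thus
\begin{equation}\label{eq-logn}
\liminf_{n\to\infty}\phi(n)/\log n\ge1.
\end{equation}
Take $\eta$ from Lemma~\ref{lem-log}. The corresponding $\nu$ is critical and satisfies $\Delta_n(\nu)\le(1+o(1))\log n$. By (i) and (ii) of the proposition,
\begin{equation}\label{eq-pot}
\int\sum_{n\ge0}e^{-D_n}\,{\rm d}\nu\le C\sum_{k\ge0}e^{-\lk_k(\eta)}<\infty.
\end{equation}
So $\nu$ is $Q$-regular by (F1).

Suppose now that $s_X>0$. Take $A=\{0,1\}^2$ and $h_0=\log2$. This fixes $\rho$ and the joint law of the independent sequences $(k_n)$ and $(R_n)$, before $\eta$ is chosen. Almost surely $\limsup_nR_n/\phi(n)\le1$ by {\bf(E)}, and $\phi(k_n/\rho)\sim\phi(n)$ because $\phi$ is admissible. In view of Lemma~\ref{lem-sqrt}, the variables
\[
\Gamma_j=\sup_{n\ge1}\big(R_n+\log^3n-(1+1/j)\phi(k_n/\rho)\big),\qquad j\ge1,
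\]
are finite almost surely. Choose $c_j\ge0$ such that $\Gamma_j>c_j$ has probability at most $2^{-j}$, and set
\[
\psi(t)=\min\Big(t\log2,\ \inf_{j\ge1}\big((1+1/j)\phi(t/\rho)+c_j\big)\Big).
\]
Then $\psi$ is admissible and $\psi(t)\sim\phi(t/\rho)$. Almost surely $\sup_j(\Gamma_j-c_j)<\infty$ by the Borel--Cantelli lemma, and $R_n+\log^3n=o(k_n)$. Consequently
\begin{equation}\label{eq-env}
\sup_{n\ge1}\big(R_n+\log^3n-\psi(k_n)\big)<\infty\quad\text{almost surely.}
\end{equation}
Take $\eta$ from Lemma~\ref{lem-psi} for this $\psi$. The corresponding $\nu$ is critical, and $\Delta_n(\nu)\le(1+o(1))\phi(n)$ by (iii). By (ii), $D_n\ge\psi(k_n)-O(\log^2n)$. With \eqref{eq-env} this gives $S_0<\infty$ almost surely, so $\nu$ is $Q$-regular by (F1).
\end{proof}

By (iv), in both cases the measure constructed also satisfies
\begin{equation}\label{eq-count}
\uk_n(\nu)=O(\phi(n)).
\end{equation}

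\begin{proof}[Proof of Corollary~\ref{cor-thr}]
By the law of large numbers there are $c_j\ge0$ with $\QQ(\sup_n(R_n-n/j)>c_j)\le2^{-j}$. The function $\phi(t)=\sqrt t+\inf_j(t/j+c_j)$ is admissible, and it satisfies {\bf(E)} by the Borel--Cantelli lemma. Hence regular critical measures exist.

For any of them, $n\mapsto\Delta_n(\nu)$ satisfies {\bf(E)}. The lower bounds in (i), (ii) and (iii) then follow from \eqref{eq-logn}, the Hartman--Wintner law of the iterated logarithm, and Lemma~\ref{lem-sqrt} respectively. An admissible $\phi$ with $\phi(t)\sim s_X\sqrt{2t\log\log t}$ satisfies {\bf(E)}, which gives the example in (ii). The example in (i) is the measure of \eqref{eq-pot}, since $\int d(x,y)^{-h_X}\nu({\rm d}y)\le e^{h_X}\sum_{n\ge0}e^{-D_n(x)}$.
\end{proof}

\begin{remark}\label{rem-theta}
Here is a regular critical measure for which the series in {\bf(E)} diverges at $\theta=1$. In the process $\eta$ of Lemma~\ref{lem-log}, insert $f_{v(z+i)}$ blank symbols after $y_i$, where $f_j=\lceil2^j(j+1)^{-5/4}\rceil$. As $\sum_j2^{-j}f_j<\infty$, the resulting tower defines an ergodic measure $\eta'$ on nine letters. A word with $k$ non-blank letters has mass at most $e^{-\lk_k(\eta)}$. By the ergodic theorem, $\sum_n\eta'([y'|_n])<\infty$ for $\eta'$-a.e.\ $y'$.

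Let $J=\log_2n+O(\log\log n)$ be the least integer such that $f_j\ge2n$ for all $j\ge J$. The word between two consecutive blank runs of valuation at least $J$ has length $O(2^J)$. It is determined by $e_J+2-J$ digits and one letter. So $\eta'$ charges at most $ne^{O(\sqrt{\log n})}$ words of length $n$. The entirely blank word has mass at least $c\sum_{j\ge J}2^{-j}f_j\ge c(\log n)^{-1/4}$. For large $n$ we obtain
\[
H_n(\eta')\le\log2+\big(1-c(\log n)^{-1/4}\big)\big(\log n+O(\sqrt{\log n})\big)\le\log n.
\]
The product $\nu$ of $\eta'$ with fair coin tossing is critical for percolation with $h_X=\log2$ on $18$ letters. It is regular by (F1), and $\sum_ne^{-\Delta_n(\nu)}=\infty$.
\end{remark}

\section{Proof of Theorem~\ref{thm-eq}}\label{sec-eq}

Write $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$. By the variational principle, the maximum of $h_\nu(\sigma)+\int\varphi\,{\rm d}\nu$ is the pressure
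\[
P(\varphi)=\lim_{n\to\infty}\frac1n\log\sum_{|u|=n}\exp\big(\sup_{[u]}\varphi_n\big).
\]
If $\varphi=\log g$ is normalised, its equilibrium states are the $g$-measures, that is, the invariant measures under which $x_1=a$ has conditional probability $g(a\,\sigma x)$ given $\sigma x$ \cite{Led}.

\subsection{The sufficient conditions}

By (F2) we may assume that $\nu$ is critical. The sums $\Pi_n=\sum_{|u|=n}\exp(\inf_{[u]}\varphi_n)$ are supermultiplicative, so $\log\Pi_n\le nP(\varphi)$. Jensen's inequality gives
\[
H_n(\nu)+n\int\varphi\,{\rm d}\nu\le\log\Pi_n+\sum_{k=1}^n\var_k\varphi.
\]
Hence $\Delta_n(\nu)\le\sum_{k=1}^n\var_k\varphi$. This is $O(1)$ in case (i) and $O(\sqrt n)$ in case (ii).

In case (iii), let $g_n(a,x)=\E_\nu(g(a\,\sigma x)\,|\,x_2,\dots,x_n)$. Then
\begin{equation}\label{eq-KL}
\Delta_n(\nu)-\Delta_{n-1}(\nu)=\int\sum_{a\in\Lambda}g(a\,\sigma x)\log\frac{g(a\,\sigma x)}{g_n(a,x)}\,\nu({\rm d}x).
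\end{equation}
The integrand is at most $\sum_a(g-g_n)^2/g_n\le C(\var_n\varphi)^2$. So again $\Delta_n(\nu)=O(\sqrt n)$.

In all three cases $n\mapsto\Delta_n(\nu)$ fails {\bf(E)}, by \eqref{eq-logn} or Lemma~\ref{lem-sqrt}. Theorem~\ref{thm-main}(a) shows that $\nu$ is singular.

\subsection{Optimality in cases (i) and (ii)}

By \eqref{eq-count} there is a regular critical measure with $\uk_n(\nu)=O(\log n)$ in case (i), and with $\uk_n(\nu)=O(\sqrt{n\log\log n})$ in case (ii). It remains to apply the next lemma. It is a version of the construction of freezing potentials by Chazottes, Kucherenko and Quas \cite{CKQ}, and we include a proof of the form we need.

\begin{lemma}
Let $0<\gamma<1$. An invariant measure $\nu$ with $\uk_n(\nu)=O(n^{1-\gamma})$ is an equilibrium state of a potential with $\var_n\varphi=O(n^{-\gamma})$.
\end{lemma}

\begin{proof}
Write $h=h_\nu(\sigma)$. Call a word legal if it has positive measure or length one. Factors of legal words are legal. For some $C_0$, the number of legal words of length $n\ge1$ is at most $e^{nh+C_0n^{1-\gamma}}/(n(n+1))$. Let $\tau(x)\le\infty$ be the length of the shortest illegal prefix of $x$, and put $\varphi=-B\tau^{-\gamma}$ with $B>0$. Then $\var_n\varphi\le Bn^{-\gamma}$ and $\int\varphi\,{\rm d}\nu=0$. It suffices to show that $P(\varphi)\le h$ for large $B$.

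Parse a word of length $N$ from the right as $u=u^r\cdots u^1$, taking each time the longest legal suffix, and let $n_j=|u^j|$. For $j\ge2$, the last letter of $u^j$ followed by $u^{j-1}$ is illegal. So $\tau\le n_j+n_{j-1}$ at every position of $u^j$. With $\mathcal J=\{j\ge2:n_j\ge n_{j-1}/2\}$, this gives
\[
\sup_{[u]}\varphi_N\le-3^{-\gamma}B\sum_{j\in\mathcal J}n_j^{1-\gamma}.
\]
Along consecutive indices outside $\mathcal J$ the lengths decrease geometrically. Hence
\[
\sum_{j=1}^rn_j^{1-\gamma}\le C_1\Big(N^{1-\gamma}+\sum_{j\in\mathcal J}n_j^{1-\gamma}\Big),\qquad C_1=(1-2^{\gamma-1})^{-1}.
\]
For $B\ge3^\gamma C_0C_1$ we obtain
\[
\sum_{|u|=N}e^{\sup_{[u]}\varphi_N}\le e^{Nh+C_0C_1N^{1-\gamma}}\sum_{r\ge1}\ \sum_{n_1+\dots+n_r=N}\ \prod_{j=1}^r\frac1{n_j(n_j+1)}.
\]
The double sum is a renewal probability, so it is at most $1$. Thus $P(\varphi)\le h$.
\end{proof}

\subsection{Optimality in case (iii)}

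Let $0<\gamma<1/4$. Choose $\epsilon\in(0,1)$ with $(1-\epsilon)\log b>h_X$, and put $\epsilon_j=\epsilon(1-2^{-\gamma})2^{-\gamma j}$ for $j\ge0$. For a positive probability vector $p$ on $\Lambda$ define
\[
g(x)=(1-\epsilon)p_{x_1}+\sum_{j\ge0}\epsilon_j\mathbf 1_{\{x_1=x_{1+2^j}\}}.
\]
The potential $\log g$ is normalised and $\var_n\log g=O(n^{-\gamma})$.

We build a $g$-measure by the regenerative method (compare \cite{CFF}). Give the sites $i\ge1$ independent instructions: set $x_i=a$ with probability $(1-\epsilon)p_a$, or copy $x_{i+2^j}$ with probability $\epsilon_j$. Every chain of copies terminates almost surely. The law $\nu$ of $x$ is a $g$-measure, and it is ergodic as a factor of an i.i.d.\ sequence. Its one-letter marginal is $p$. With $H(p)$ the entropy of $p$, concavity gives
\[
(1-\epsilon)H(p)\le h_\nu(\sigma)\le H(p).
\]
Both $\nu$ (weakly) and $\log g$ (uniformly) depend continuously on $p$, hence so does $h_\nu(\sigma)=-\int\log g\,{\rm d}\nu$. We can therefore choose $p$ so that $\nu$ is critical.

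For $|u|=n$ we have $\nu([u])=\int\prod_{i=1}^ng(u_i\cdots u_ny)\,\nu({\rm d}y)$. Changing the letter $u_k$ alters the logarithm of the $k$-th factor by $O(1)$, that of the factor $i=k-2^j$ by $O(\epsilon_j)$, and no other. So it alters $\log\nu([u])$ by at most a constant $B$. In particular, given all the other coordinates, a coordinate takes each value with probability at least $e^{-B}/b$.

Let $j$ be least with $2^j\ge n$. The function $g_n(0,x)$ does not depend on $x_{1+2^j}$. By \eqref{eq-KL} and Pinsker's inequality,
\begin{align*}
\Delta_n(\nu)-\Delta_{n-1}(\nu)&\ge2\int\big(g(0\,\sigma x)-g_n(0,x)\big)^2\nu({\rm d}x)\\
&\ge2\epsilon_j^2\,\E_\nu\operatorname{Var}\big(\mathbf 1_{\{x_{1+2^j}=0\}}\,\big|\,x_i,\ i\ne1+2^j\big)\ge cn^{-2\gamma}.
\end{align*}
Thus $\int D_n\,{\rm d}\nu=\Delta_n(\nu)\ge cn^{1-2\gamma}$.

It remains to show that $D_n$ is concentrated, which we do by coupling, as in \cite{CCKR}. Let $\mathcal T_k=\sigma(x_i:i\ge k)$. These $\sigma$-fields have trivial intersection, since $\mathcal T_k$ depends only on the instructions at sites $\ge k$. Let $\pi_l$ be the probability that the chain of copies started at $i$ visits $i+l$. Then $\sum_{l\ge0}\pi_l=1/(1-\epsilon)$.

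Given $\mathcal T_k$, the letters at sites $<k$ are produced by instructions independent of $\mathcal T_k$. With these instructions fixed, changing $x_k$ alone affects $x_i$ only if the chain from $i$ visits $k$. Therefore
\[
\big|\E_\nu(D_n|\mathcal T_k)-\E_\nu(D_n|\mathcal T_{k+1})\big|\le a_k:=B\sum_{i=1}^{\min(n,k)}\pi_{k-i},\qquad\sum_{k\ge1}a_k^2\le\frac{B^2n}{(1-\epsilon)^2}.
\]
Azuma's inequality gives $\nu(D_n<\Delta_n(\nu)/2)\le\exp(-cn^{1-4\gamma})$, which is summable. So almost surely $D_n\ge cn^{1-2\gamma}$ for large $n$. Since $1-2\gamma>1/2$ and $s_X<\infty$, the law of the iterated logarithm gives $S_0<\infty$ almost surely. By (F1), $\nu$ is $Q$-regular. This last argument also applies when $s_X=0$. \qed

\end{document}
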